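\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\len}{len}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{quest*}{Question}

\title[Minimal Factorizations over Real Fields]{Minimal Factorizations of Positive Semidefinite Matrices and Matrix Polynomials over Real Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
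We determine the least number of rows in a factorization $M=Q^TQ$ of a positive definite $n\times n$ matrix over an arbitrary real field $F$, up to an error that does not depend on $n$ or $M$. It equals $n+\delta(M)$ up to $3p(F)$, where $p(F)$ is the Pythagoras number and $\delta(M)$ is the dimension of the anisotropic part of $M\oplus-I_n$. The order of the error is best possible. As a consequence, the Mordell function of every real field equals $n+\min\{n,\ell(F)-1\}$ up to the same error, and the length $\ell(F)$ exceeds the $u$-invariant by at most $3p(F)$.

The corresponding formulas hold without denominators for univariate matrix polynomials over any real field $k$, with an error of at most $12p(k)$.
\end{abstract}
\maketitle

\section*{Introduction}
A symmetric matrix over a real field $F$ is called positive semidefinite if it is so with respect to every ordering of $F$. By Artin's theorem, this is equivalent to the existence of a factorization
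\[
M=Q^TQ
\]
over $F$. We write $\len(M)$ for the least possible number of rows of $Q$. In other words, $\len(M)$ is the least number of squares of linear forms that sum to the quadratic form of $M$. The supremum $g_F(n)$ of these numbers over all matrices of size $n$ is the \emph{Mordell function} of $F$, and $p(F)=g_F(1)$ is the \emph{Pythagoras number}. Every positive integer is the Pythagoras number of a real field \cite{Hof}.

Mordell \cite{Mor} proved $g_\Q(n)=n+3$. Over $\R(t)$, and even over $\R[t]$, the answer is $n+1$, see Baeza-Leep-O'Ryan-Prieto \cite{BLOP} and Blekherman-Plaumann-Sinn-Vinzant \cite{BPSV}. Hanselka and Sinn \cite{HS} counted the minimal factorizations over $\R[t]$. They also decided for each non-degenerate matrix whether $n$ or $n+1$ rows are needed. Their argument rests on Witt's local-global principle, which is not available for other coefficient fields.

For a general field, diagonalization gives $g_F(n)\le np(F)$. The systematic study of $g_F$ began in \cite{BLOP} and was continued by Becher and Leep \cite{BL}. It uses the \emph{length} $\ell(F)$, the least $m$ such that every positive definite form of dimension $m$ represents $1$. If $\ell(F)$ is finite, then $g_F(n)=n+\ell(F)-1$ for large $n$. However, $\ell(F)$ can be infinite, or much larger than $p(F)$. For matrices over $k[t]$, where $k$ is any real field, Fernando-Ruiz-Scheiderer \cite{FRS} proved the bound $2n\tau(k)$. Here $\tau(k)$ is the supremum of the levels of the finite nonreal extensions of $k$.

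We show that, for every real field, the Pythagoras number enters the problem only through an additive error. Up to this error, the minimal number of rows of each individual matrix can be read off from the Witt ring. For a positive definite matrix $M$ of size $n$, let
\[
\delta(M):=\dim\,(M\oplus-I_n)_{\rm an}
\]
be the dimension of the anisotropic part of $M\oplus -I_n$. Comparing dimensions gives $\len(M)\ge n+\delta(M)/2$. The true excess over $n$ is twice as large.

\begin{thm*}[Theorems~\ref{thm:upper} and \ref{thm:main}]
Let $F$ be a real field with $p:=p(F)<\infty$ and let $M\in\Sym_n(F)$ be positive definite. Then
\[
|\len(M)-n-\delta(M)|\le 3p\qquad\text{and}\qquad \len(M)\le 2n+3p-1.
\]
\end{thm*}

Errors of order $p$ occur in both directions over every field (Remark~\ref{rem:sharp}). The same method describes the entire Mordell function. It grows with slope $2$ until $n$ reaches the length, and with slope $1$ afterwards.

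\begin{thm*}[Theorem~\ref{thm:mordell} and Corollary~\ref{cor:u}]
Let $F$ be a real field with $p:=p(F)<\infty$. Then for all $n\ge1$,
\[
\bigl|\,g_F(n)-n-\min\{n,\ell(F)-1\}\,\bigr|\le 3p-1,
\]
and $g_F(n)=n+\ell(F)-1$ as soon as $n\ge\ell(F)+3p-2$. Moreover, $\ell(F)\le u(F)+3p$, where $u(F)$ is the Elman-Lam $u$-invariant.
\end{thm*}

In particular, $\lim g_F(n)/n$ is $1$, $2$ or $\infty$ for every real field. For matrix polynomials, we obtain the following counterpart of the results of \cite{BPSV,HS} for arbitrary coefficients. It replaces the product in the bound of \cite{FRS} by a sum.

\begin{thm*}[Theorem~\ref{thm:poly}]
Let $k$ be a real field with $p(k)<\infty$ and let $M\in\Sym_n(k[t])$ be positive semidefinite. Then $M=Q^TQ$ for a matrix $Q$ over $k[t]$ with fewer than $2n+12p(k)$ rows. If $\det(M)\neq0$, then the least possible number of rows differs from $n+\delta(M)$ by at most $12p(k)$.
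\end{thm*}

The coefficient $2$ cannot be lowered, even if $p(k)=1$ (Remark~\ref{rem:example}). We do not claim that the constants $3$ and $12$ are optimal. Our results also leave open the values of $p(F)$ and $\ell(F)$ for particular fields, such as $\R(x_1,\dots,x_d)$.

\subsection*{Reader's Guide}
Call a matrix \emph{uniform} if it can be diagonalized with entries that lie between two positive rational numbers at all orderings. The upper bound $2n+3p-1$ has two ingredients.
\begin{itemize}
\item Every positive definite matrix becomes uniform after adding a block of size $p$ (Proposition~\ref{prop:uniform}).
\item For every uniform matrix $S$ of size $r$ there is a single totally positive element $w$ such that $S\oplus wS$ is congruent to $I_r\oplus wI_r$ (Proposition~\ref{prop:double}).
\end{itemize}
Section~\ref{sec:prelim} collects notation and classical facts. The two ingredients are proved in Sections~\ref{sec:uniform} and \ref{sec:norm}. In Section~\ref{sec:main} we apply the upper bound to orthogonal complements, which turns it into a matching lower bound. Section~\ref{sec:poly} treats matrix polynomials. It uses the inequality $\tau(k)\le2p(k)$, which we derive by the same method in the Appendix.

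\section{Preliminaries}\label{sec:prelim}
Our reference for quadratic forms is \cite{Lam}. In Sections~\ref{sec:prelim}--\ref{sec:main}, $F$ is a real field with finite Pythagoras number $p$.
\begin{itemize}
\item Inequalities between elements of $F$ are meant to hold at all orderings, unless stated otherwise. The same applies to definiteness of matrices. Every $a>0$ is a sum of $p$ squares.
\item We call $a\in F$ \emph{uniformly positive} if $1/m\le a\le m$ for some $m\in\N$.
\item We write $\langle a_1,\dots,a_n\rangle$ for a diagonal matrix, $\oplus$ for the block sum, and $\simeq$ for congruence. The symbol $\perp$ refers to the standard inner product $x^Ty$.
\item A symmetric matrix is \emph{uniform} if it is congruent to a diagonal matrix with uniformly positive diagonal entries.
\item For non-degenerate symmetric matrices $M$ and $N$, we write $M\subset N$ if $M=Q^TNQ$ for some $Q$. Equivalently, $N\simeq M\oplus M'$ for some $M'$. By Witt cancellation, this \emph{complement} $M'$ is unique up to congruence. Thus $\len(M)$ is the least $r$ with $M\subset I_r$.
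\item A \emph{torsion form} is a non-degenerate form of signature zero at every ordering. The supremum of the dimensions of the anisotropic torsion forms is $u(F)$. The invariants $u(F)$ and $\ell(F)$ may be infinite.
\item The \emph{level} of a nonreal field is the least number of squares with sum $-1$.
\end{itemize}
A positive semidefinite matrix is congruent to $M\oplus0$ with $M$ positive definite, and both need the same number of rows. It therefore suffices to consider positive definite matrices.

\subsection{Scalar matrices}
We use two classical theorems. By a theorem of Pfister, the sums of $2^j$ squares in a field are closed under multiplication, and the level of a nonreal field is a power of two \cite[Chapters X and XI]{Lam}. The Cassels-Pfister subform theorem says that $M\subset N$ whenever $N$ is anisotropic and represents $x^TMx$ over the rational function field $F(x_1,\dots,x_n)$ \cite[Chapter IX]{Lam}. The following consequence is well known.

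\begin{lem}\label{lem:scalar}
If $w>0$ and $r\ge1$, then $wI_r\subset I_{r+p-1}$.
\end{lem}
\begin{proof}
Let $D(s)$ be the set of sums of $s$ squares in $F(x_1,\dots,x_r)$. We show $D(a)D(b)\subseteq D(a+b-1)$ by induction on $a+b$. We may assume $a\le b$ and $2^j<b\le2^{j+1}$ for some $j\geq0$. If $a>2^j$, the product lies in $D(2^{j+1})$, which suffices. Otherwise,
\[
D(a)D(b)\subseteq D(2^j)+D(a)D(b-2^j)\subseteq D(a+b-1).
\]
Hence $w(x_1^2+\dots+x_r^2)\in D(r+p-1)$, and the subform theorem applies.
\end{proof}

\section{Uniform Matrices}\label{sec:uniform}
The results of this section are modeled on the splitting and cancellation theorems of Serre and Bass for projective modules \cite{Bass}. The ring behind them is the real holomorphy ring \cite{Bec}, and $p$ takes the place of its dimension. The proofs only need the following observation.

\begin{lem}\label{lem:unit}
Let $n\ge p+1$ and $a\in F^n$. Then there is $e\in F^n$ with $e^Te=1$ and $e^Ta=0$.
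\end{lem}
\begin{proof}
There is $b\in F^n$ with last coordinate zero and $b^Tb=a^Ta$. Some orthogonal matrix maps $b$ to $a$, namely the identity or the reflection along $a-b$. Let $e$ be its last column.
\end{proof}

\subsection{Splitting off uniformly positive values}

\begin{lem}\label{lem:split}
Every positive definite matrix $M$ of size $n\ge p+1$ represents a uniformly positive element.
\end{lem}
\begin{proof}
We may assume $M=\langle a_1,\dots,a_n\rangle$. Write $a_i=\sum_jg_{ij}^2$ with at most $p$ summands, all nonzero. Each choice of one summand $g_{i,j(i)}^2$ for every $i$ gives an invertible diagonal matrix $B$ with entries $g_{i,j(i)}/a_i$. The diagonal entries of $B^TMB$ are
\[
g_{i,j(i)}^2/a_i\le1.
\]
Let $B_1,\dots,B_s$ be all these matrices. Let $X_\nu$ be the set of orderings at which all diagonal entries of $B_\nu^TMB_\nu$ are at least $1/p$. Every ordering lies in some $X_\nu$.

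Given an ordering, put $\|v\|:=\sqrt{v^TMv}$ in the real closure. We construct vectors $v_\nu\in F^n$ and rational numbers $0<c_\nu\le1$ such that
\[
\|v_\nu\|\le\nu\ \text{ at all orderings},\qquad \|v_\nu\|\ge c_\nu\ \text{ on }X_1\cup\dots\cup X_\nu.
\]
Start with $v_0=0$ and $c_0=1$. For the step from $\nu$ to $\nu+1$, put $a:=B_{\nu+1}^{-1}v_\nu$ and $\ep:=c_\nu/2$. Choose $e$ as in Lemma~\ref{lem:unit} and set
\[
v_{\nu+1}:=B_{\nu+1}(a+\ep e).
\]
Then $\|v_{\nu+1}-v_\nu\|\le\ep$ at all orderings. This gives the upper bound, as well as $\|v_{\nu+1}\|\ge\ep$ on $X_1\cup\dots\cup X_\nu$. On $X_{\nu+1}$ we have
\[
\|v_{\nu+1}\|^2\ge\frac{a^Ta+\ep^2}{p}\ge\frac{\ep^2}{p}.
\]
So we can take $c_{\nu+1}:=\ep/p$. Finally, $v_s^TMv_s$ is uniformly positive.
\end{proof}

\subsection{Cancellation}

\begin{lem}\label{lem:cancel}
Let $M$ have size $n\ge p$ and let $\eta$ be uniformly positive. If $M\oplus\langle\eta\rangle$ is uniform, then so is $M$.
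\end{lem}
\begin{proof}
Let $M\oplus\langle\eta\rangle\simeq D$, where $D$ is diagonal with uniformly positive diagonal entries. There is $v\in F^{n+1}$ with $v^TDv=\eta$ such that $M$ is a Gram matrix of the restriction of $D$ to $y^\perp$, where $y:=Dv$. Note that $y^Ty=v^TD^2v$ is uniformly positive.

By Lemma~\ref{lem:unit}, there is a vector $e\perp y$ with $e^Te=1$. With $V:=\{e,y\}^\perp$ we have orthogonal decompositions
\[
e^\perp=V\oplus Fy,\qquad y^\perp=V\oplus Fe.
\]
Let $T\colon e^\perp\to y^\perp$ be the isomorphism that fixes $V$ and sends $y$ to $e$. The ratio $(Tx)^TD(Tx)/x^Tx$ lies between $1/m$ and $m$, for some $m\in\N$ independent of $x\neq0$.

By Witt cancellation, $e^\perp$ has an orthonormal basis. Let $S\simeq M$ be the Gram matrix of $D$ with respect to the image of this basis under $T$. Then
\[
x^Tx/m\le x^TSx\le m\,x^Tx\qquad\text{for all }x\in F^n.
\]
Diagonalize $S$ by the Gram-Schmidt method. The $i$-th diagonal entry is at most $S_{ii}\le m$. It is at least $1/m$, being the value of $S$ at a vector with $i$-th coordinate $1$.
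\end{proof}

\begin{prop}\label{prop:uniform}
For every positive definite matrix $M$ there is a positive definite matrix $M_1$ of size $p$ such that $M\oplus M_1$ is uniform.
\end{prop}
\begin{proof}
For large $N$ we have $M\oplus M'\simeq I_N$ with $M'$ of size at least $p$. Repeated use of Lemma~\ref{lem:split} gives $M'\simeq M_1\oplus\langle\eta_1,\dots,\eta_s\rangle$, with $M_1$ of size $p$ and all $\eta_i$ uniformly positive. Since $I_N$ is uniform, Lemma~\ref{lem:cancel} allows us to remove the $\eta_i$ one at a time.
\end{proof}

\section{A Norm Identity}\label{sec:norm}
We show that finitely many uniformly positive elements are always represented by one binary form $\langle1,w\rangle$ with $w>0$. The element $-w$ will be a norm from the algebra obtained by adjoining all their square roots. We state the underlying identity universally, since it is needed again in the Appendix.

\begin{lem}\label{lem:norm}
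For every $r\ge1$ there are $W,\alpha,\beta\in\Z[y_1,\dots,y_r]$ with
\[
y_1\beta^2=\alpha^2+W,
\]
where $W$ is symmetric, $\alpha$ and $\beta$ are symmetric in $y_2,\dots,y_r$, and $W(1,\dots,1)>0$.
\end{lem}
\begin{proof}
Put $y_i=z_i^2$ and
\[
W:=-\prod_{\ep\in\{\pm1\}^r}(r-1-\ep_1z_1-\dots-\ep_rz_r).
\]
This is symmetric and even in each $z_i$. The product of the factors with $\ep_1=1$ is symmetric and even in $z_2,\dots,z_r$. So it has the form $\alpha+z_1\beta$ with $\alpha,\beta$ as required. The product of the other factors is $\alpha-z_1\beta$, which proves the identity. At $z=(1,\dots,1)$, a factor with $j$ negative signs equals $2j-1$. Hence no factor vanishes and exactly one is negative.
\end{proof}

\begin{prop}\label{prop:double}
Let $S$ be a uniform matrix of size $r$. Then there is $w>0$ in $F$ with
\[
S\oplus wS\simeq I_r\oplus wI_r.
\]
\end{prop}
\begin{proof}
Let $S\simeq\langle\eta_1,\dots,\eta_r\rangle$ with $1/m\le\eta_i\le m$. Choose a rational $0<\ep<1$ such that $W$ is positive on the cube $[1-\ep,1+\ep]^r$. By the Weierstrass approximation theorem there is $P\in\Q[x]$ with $|xP(x)^2-1|\le\ep$ on $[1/m,m]$. By Tarski's transfer principle, both statements hold in every real closed field.

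Replacing $\eta_i$ by $\eta_iP(\eta_i)^2$, we may therefore assume that
\[
w:=W(\eta_1,\dots,\eta_r)>0.
\]
As $W$ is symmetric, Lemma~\ref{lem:norm} gives $\eta_i\beta_i^2=\alpha_i^2+w$ with $\alpha_i,\beta_i\in F$ for every $i$. Here $\beta_i\ne0$, because $w>0$. So $\langle1,w\rangle$ represents $\eta_i$, and comparing determinants shows $\langle1,w\rangle\simeq\langle\eta_i,w\eta_i\rangle$. Now take the sum over $i$.
\end{proof}

\section{Proof of the Main Theorems}\label{sec:main}

\begin{thm}\label{thm:upper}
Every positive semidefinite $M\in\Sym_n(F)$ satisfies $\len(M)\le2n+3p-1$.
\end{thm}
\begin{proof}
We may assume that $M$ is positive definite. By Proposition~\ref{prop:uniform}, we have $M\subset S$ for a uniform matrix $S$ of size $r=n+p$. Proposition~\ref{prop:double} and Lemma~\ref{lem:scalar} give
\[
S\subset I_r\oplus wI_r\subset I_{2r+p-1}.\qedhere
\]
\end{proof}

In particular, for $n\ge3p-1$ we can write $M=A^TA+B^TB+C^TC$ with square matrices $A$, $B$ and $C$.

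\begin{thm}\label{thm:main}
Every positive definite $M\in\Sym_n(F)$ satisfies
\[
n+\delta(M)-3p\le\len(M)\le n+\delta(M)+3p-1.
\]
\end{thm}
\begin{proof}
Put $\delta:=\delta(M)$. If the difference of two positive definite forms is isotropic, then they represent a common nonzero value. Splitting off such values as long as possible, we obtain
\[
M\simeq C\oplus M_0,\qquad I_n\simeq C\oplus N_0,
\]
where $M_0\oplus-N_0$ is anisotropic. So $M_0$ has size $\delta/2$. Theorem~\ref{thm:upper}, applied to $M_0$, gives
\[
M\oplus N_0\simeq I_n\oplus M_0\subset I_{n+\delta+3p-1}.
\]

For the lower bound, put $c:=\len(M)-n$ and let $M'$ be the complement of $M$ in $I_{n+c}$. Then $M\oplus-I_n$ is Witt equivalent to $I_c\oplus-M'$. In particular $\delta\le2c$, which settles the case $c\le3p$. If $c>3p$, let
\[
j:=\left\lfloor\frac{c-3p+1}2\right\rfloor\ge\frac{c-3p}2.
\]
By Theorem~\ref{thm:upper}, any subform of $M'$ of dimension $j$ is also a subform of $I_c$. Hence $I_c\oplus-M'$ splits off $j$ hyperbolic planes, and $\delta\le2c-2j\le c+3p$.
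\end{proof}

\begin{rem}\label{rem:sharp}
Suppose $p\ge2$, and let $f>0$ not be a sum of $p-1$ squares. For $M=\langle f\rangle$ we have $\delta(M)=2$, so
\[
\len(M)-1-\delta(M)=p-3.
\]
Now let $h$ be the largest power of two less than $p$, and let $M=fI_h$. The Pfister form $I_h\oplus-M$ is anisotropic, as $f$ is not a sum of $h$ squares. So $\delta(M)=2h$. Since $f$ is a sum of $2h$ squares, we have $M\oplus M\simeq I_{2h}$, and thus
\[
\len(M)-h-\delta(M)\le-h\le-p/2.
\]
So neither error term in Theorem~\ref{thm:main} can be replaced by one of smaller order.
\end{rem}

\subsection{The Mordell function}

\begin{thm}\label{thm:mordell}
Let $\ell:=\ell(F)$. For all $n\ge1$,
\[
\min\{n-3p+1,\ \ell-1\}\le g_F(n)-n\le\min\{n+3p-1,\ \ell-1\}.
\]
\end{thm}
\begin{proof}
Let $M\oplus M'\simeq I_N$. By Witt cancellation, $M\subset I_{N-1}$ if and only if $M'$ represents $1$. That is,
\[
\len(M)=N\iff M'\text{ does not represent }1.\tag{$\ast$}
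\]
This gives the known bound $g_F(n)\le n+\ell-1$. The other upper bound is Theorem~\ref{thm:upper}.

Let $r:=\min\{n-3p+1,\ell-1\}$. Since $g_F(n)\ge n$, we may assume $r\ge1$. As $r<\ell$, there is a positive definite matrix $M'$ of size $r$ that does not represent $1$. We have $2r+3p-1\le n+r$, so $M'\subset I_{n+r}$ by Theorem~\ref{thm:upper}. The complement $M$ has size $n$, and $\len(M)=n+r$ by ($\ast$).
\end{proof}

\begin{cor}\label{cor:u}
We have $\ell(F)\le u(F)+3p$. Suppose that every torsion form over $F$ is a difference of two positive definite forms, as is the case if $F$ has only one ordering. Then also $u(F)\le\ell(F)+3p-1$.
\end{cor}
\begin{proof}
For positive definite $M$ of size $n$, the form $M\oplus-I_n$ is a torsion form. So $g_F(n)-n\le u(F)+3p-1$ by Theorem~\ref{thm:main}. The first claim follows by letting $n$ tend to infinity in Theorem~\ref{thm:mordell}.

Let $M_1\oplus-M_2$ be an anisotropic torsion form with $M_1,M_2$ positive definite. Choose $M_2'$ with $M_2\oplus M_2'\simeq I_n$ for some $n$, and put $M:=M_1\oplus M_2'$. Then $M$ has size $n$, and $M_1\oplus-M_2$ is the anisotropic part of $M\oplus-I_n$. Its dimension is
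\[
\delta(M)\le\len(M)-n+3p\le\ell(F)-1+3p.\qedhere
\]
\end{proof}

\subsection{Hermitian matrices}
Let $M$ be a positive definite hermitian matrix of size $n$ over $F(\sqrt{-1})$. Define $\len^*(M)$ using factorizations $M=Q^*Q$, and define $\delta^*(M)$ using the anisotropic part of the hermitian form $M\oplus-I_n$.

\begin{cor}
We have $|\len^*(M)-n-\delta^*(M)|\le3p/2$ and $\len^*(M)\le2n+3p/2$.
\end{cor}
\begin{proof}
We may assume that $M$ is diagonal. The quadratic form $x^*Mx$ over $F$ is then $M\oplus M$. A hermitian form is isotropic if and only if its quadratic form is, so passing to the quadratic form doubles the Witt index. Hence $\delta(M\oplus M)=2\delta^*(M)$. Moreover, $M$ is a hermitian subform of $I_N$ if and only if $I_N\oplus-M$ has Witt index $n$, that is, if and only if $M\oplus M\subset I_{2N}$. So $\len^*(M)=\lceil\len(M\oplus M)/2\rceil$, and Theorems~\ref{thm:upper} and \ref{thm:main} apply.
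\end{proof}

\section{Univariate Matrix Polynomials}\label{sec:poly}
Let $k$ be a real field. We call $M\in\Sym_n(k[t])$ \emph{positive semidefinite} if its values at all points of all real closures of $k$ are positive semidefinite. By Tarski's transfer principle, this is equivalent to being positive semidefinite over the field $k(t)$. We compute $\delta(M)$ over $k(t)$.

Denominators can be removed without changing the number of rows. This is a known matrix version of the Cassels-Pfister theorem, see \cite{Tig} and \cite{HS} for square factors. We include a short proof for rectangular ones.

\begin{lem}\label{lem:cassels}
If $M\in\Sym_n(k[t])$ has a factorization $M=Q^TQ$ with $Q\in\Mat_{N\times n}(k(t))$, then it has one with $Q\in\Mat_{N\times n}(k[t])$.
\end{lem}
\begin{proof}
Let $\Lambda:=k[t]^N$ and let $h$ be a common denominator of the entries of $Q$. The lattice $L$ generated by $h\Lambda$ and the columns of $Q$ is contained in its dual lattice $L^\#$. The lattice $\Lambda':=L+(\Lambda\cap L^\#)$ is unimodular, because its dual is $L^\#\cap(\Lambda+L)=\Lambda'$.

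By Harder's theorem \cite[Chapter 6]{Sch}, a unimodular symmetric bilinear form over $k[t]$ has a basis with constant Gram matrix. For $\Lambda'$, this matrix is congruent to $I_N$ over $k(t)$, hence over $k$ by specialization. So $\Lambda'$ has an orthonormal basis. Expressing the columns of $Q$ in this basis gives the desired factorization.
\end{proof}

\begin{thm}\label{thm:poly}
Let $p(k)<\infty$. Then $\tau:=\tau(k)\le2p(k)$. If $M\in\Sym_n(k[t])$ is positive semidefinite, then the least number $N$ of rows of a factorization $M=Q^TQ$ over $k[t]$ satisfies
\[
N\le2n+6\tau-1.
\]
If $\det(M)\ne0$, then $|N-n-\delta(M)|\le6\tau$. The maximum of $N$ over all $M$ of size $n$ differs from $n+\min\{n,\ell(k(t))-1\}$ by less than $6\tau$.
\end{thm}
\begin{proof}
The bound on $\tau$ is Proposition~\ref{prop:level}. By a theorem of Pfister, which is also the case $n=1$ of the result of \cite{FRS} quoted in the introduction, we have $p(k(t))\le2\tau$. By Lemma~\ref{lem:cassels}, $N$ equals $\len(M)$ over $k(t)$. Moreover, every symmetric matrix over $k(t)$ is congruent to one over $k[t]$. Now apply Theorems~\ref{thm:upper}, \ref{thm:main} and \ref{thm:mordell} to $F=k(t)$.
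\end{proof}

\begin{rem}\label{rem:example}
The field $k=\R((x_1))\cdots((x_n))$ has Pythagoras number $1$, and
\[
M=\langle t^2+1+x_1,\dots,t^2+1+x_n\rangle
\]
is positive semidefinite. Suppose $M=Q^TQ$ for a matrix $Q$ over $k[t]$ with $N$ rows. Substituting $t=\sqrt{-1}$ gives $X:=\langle x_1,\dots,x_n\rangle\subset I_N$ over $\C((x_1))\cdots((x_n))$. The complement is Witt equivalent to $X$ or to $X\oplus\langle1\rangle$. Both are anisotropic by Springer's theorem on complete discretely valued fields. Hence $N\ge2n$.
\end{rem}

Remark~\ref{rem:sharp} leaves a gap between the constants, which we have not been able to close.

\begin{quest*}
What is the least constant $C$ such that $|\len(M)-n-\delta(M)|\le Cp(F)$ for all real fields $F$ and all positive definite matrices $M\in\Sym_n(F)$? We have shown $1\le C\le3$.
\end{quest*}

\section{Appendix: Levels of Finite Extensions}
We need two facts about the covering dimension of a compact Hausdorff space $Y$, see \cite[Chapter 3]{Eng} and \cite[Chapter 3]{Pea}.
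\begin{itemize}
\item (Alexandroff) If every continuous map $Y\to\R^{d+1}$ is a uniform limit of continuous maps without zeros, then $\dim Y\le d$.
\item (Ostrand) If $\dim Y\le d$, then every open cover of $Y$ has a finite open refinement that consists of $d+1$ families of pairwise disjoint sets.
\end{itemize}
For a real field $k$, let $H$ be the real holomorphy ring, that is, the ring of all $a\in k$ with $-m\le a\le m$ for some $m\in\N$. It is a Pr\"ufer domain with field of fractions $k$, see \cite{Bec}. The integral closure of a Pr\"ufer domain in an algebraic extension of its field of fractions is again a Pr\"ufer domain.

\begin{prop}\label{prop:level}
Let $k$ be a real field with $p:=p(k)<\infty$. Then every finite nonreal extension $K$ of $k$ has level at most $2p$.
\end{prop}
\begin{proof}
Let $r:=[K:k]$ and let $A$ be the integral closure of $H$ in $K$. Consider the spaces of ring homomorphisms
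\[
Y:=\Hom(H,\R),\qquad Z:=\{\,z\in\Hom(A,\C)\mid z(H)\subseteq\R\,\}
\]
with the topology of pointwise convergence, and the restriction map $\pi\colon Z\to Y$. We regard elements of $H$ and $A$ as functions on $Y$ and $Z$.

If a sum of squares $\sum a_i^2$ lies in $H$, then so does each $a_i$. Hence the points of $Y$ respect inequalities, and $Y$ is compact. By the Stone-Weierstrass theorem, $H$ has dense image in $C(Y,\R)$.

Every element of $A$ is a root of a monic polynomial of degree $r$ over $H$. So $Z$ is compact. The fibers of $\pi$ have at most $r$ points, because finitely many points of $Z$ can be separated by a single element of the $\Q$-algebra $A$. Complex conjugation acts on $Z$ without fixed points. Indeed, if $z(A)\subseteq\R$, then the valuation ring $A_{\ker z}$ has a real residue field, so $K$ would be real.

\emph{Step 1: $\dim Y\le p$.} A continuous map $Y\to\R^{p+1}$ can be approximated by some $a\in H^{p+1}$. The vector $e$ from Lemma~\ref{lem:unit} has entries in $H$. For rational $\ep>0$, the map $a+\ep e$ has no zero on $Y$, since its squared norm is $a^Ta+\ep^2$. So Alexandroff's theorem applies.

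\emph{Step 2: A continuous representation of $-1$.} Let $y\in Y$. A $\Q$-vector space is not a finite union of proper subspaces. So some $a\in A$ takes no real value on $\pi^{-1}(y)$. Since $\pi$ is a closed map, the same holds over a neighborhood of $y$. Over this neighborhood, the sign of the imaginary part of $a$ is a continuous function that changes sign under conjugation.

By Ostrand's theorem, we obtain an open cover $U_0,\dots,U_p$ of $Y$ and continuous functions $s_j\colon\pi^{-1}(U_j)\to\{\pm1\}$ with $s_j(\bar z)=-s_j(z)$. Choose $\chi_j\in C(Y,\R)$ with support in $U_j$ and $\sum\chi_j^2=1$. The functions
\[
\gamma_j:=\sqrt{-1}\,s_j\cdot(\chi_j\circ\pi),
\]
extended by zero, are continuous on $Z$. They satisfy $\gamma_j(\bar z)=\overline{\gamma_j(z)}$ and $\sum\gamma_j^2=-1$.

\emph{Step 3: Each $\gamma_j$ is a uniform limit of elements of $A$.} By linear independence of characters, $A\otimes_\Q\C$ maps onto the space of all complex functions on a given fiber of $\pi$. Therefore $A\otimes_\Q\R$ maps onto the space of those that commute with conjugation, and $A$ has dense image in it.

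Given $\ep>0$, compactness thus yields finitely many $a_\nu\in A$ and an open cover $(V_\nu)$ of $Y$ with $|a_\nu-\gamma_j|<\ep$ over $V_\nu$. For a subordinate partition of unity $(\psi_\nu)$, the function $\sum(\psi_\nu\circ\pi)a_\nu$ is within $\ep$ of $\gamma_j$. It remains to approximate the $\psi_\nu$ by elements of $H$.

\emph{Step 4: An exact representation.} Let $W$ be as in Lemma~\ref{lem:norm}. Choose a disc $\Delta\subseteq\C$ around $1$ such that $W$ has positive real part on $\Delta^r$. By Steps 2 and 3, there are $g_0,\dots,g_p\in A$ such that $\eta:=-\sum g_j^2$ maps $Z$ into $\Delta$.

Evaluate $W$, $\alpha$ and $\beta$ at the roots $\eta=\eta_1,\eta_2,\dots,\eta_r$ of the characteristic polynomial of $\eta$ over $k$. By their symmetry, we obtain $w\in k$ and $a,b\in K$ with $\eta b^2=a^2+w$.

We claim that $w>0$. Let $R$ be a real closure of $k$ and let $\sigma_1,\dots,\sigma_r$ be the $k$-embeddings of $K$ into $R(\sqrt{-1})$. The elements of $\sigma_i(A)$ are integral over $H$, so their absolute values are bounded by integers. Composing $\sigma_i$ with the standard part map therefore defines a point $z_i\in Z$. The standard part of $w$ is the real number $W(z_1(\eta),\dots,z_r(\eta))$, which is positive by the choice of $\Delta$. This proves the claim.

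Thus $w$ is a nonzero sum of $p$ squares, and
\[
w+a^2+\sum_{j=0}^p(bg_j)^2=0.
\]
So $-1$ is a sum of $2p+1$ squares in $K$. Since the level is a power of two, it is at most $2p$.
\end{proof}

\end{document}
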